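\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hX}{\widehat{\mathcal{X}}}
\newcommand{\Xin}{\mathcal{X}^{\rm in}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Id}{\mathrm{Id}}
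\newcommand{\bd}{\mathrm{bd}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\fro}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Signal Strength for High-order Tensor SVD\\ via Tensor-Train Interval Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks how strong a signal of low tensor-train rank must be for a polynomial-time method to denoise it at the minimax rate. For order $d$, dimension $p$, bounded ranks and unit noise, the guarantee of \citet{zhou} needs a singular value of order $p^{(d-k)/2}$ at the $k$th unfolding, for every $k$. We introduce tensor-train interval descent (TTID) and show that it is enough for each run of $n\ge3$ consecutive modes to contain one unfolding of strength $p^{n/4}$. More generally, we bound the risk for every profile of signal strengths. The noise may be heteroskedastic and sub-Gaussian, and neither incoherence nor a bound on the condition number is assumed. The resulting risk exponent is optimal for every profile, unconditionally among low-degree polynomial estimators, and among all polynomial-time estimators under the tensor PCA conjecture. Under an additional condition on the weakest unfolding, TTID attains the minimax risk with the exact leading constant, even when the order grows.
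\end{abstract}

\section{Introduction}\label{sec:intro}

An array with many modes has too many entries to be estimated one at a time. The tensor-train (TT) format \citep{oseledets}, known in physics as a matrix product state, is a standard remedy. It represents $\X\in\R^{p_1\times\cdots\times p_d}$ as
\[
\X_{i_1,\dots,i_d}=G_1(i_1)G_2(i_2)\cdots G_d(i_d),\qquad G_k(i_k)\in\R^{r_{k-1}\times r_k},\quad r_0=r_d=1 .
\]
Let $[\X]_k$ be the unfolding at \emph{cut} $k$, whose rows are indexed by modes $1,\dots,k$ and whose columns are indexed by the other modes. The representation exists exactly when $\X$ belongs to
\[
\M=\{\T:\ \rank([\T]_k)\le r_k,\ 1\le k\le d-1\}.
\]
A tensor train therefore has $d-1$ signal strengths, one for each cut, and they can be of very different sizes. Our subject is which combinations of them permit efficient and optimal estimation.

\subsection{Problem Formulation}

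We observe
\begin{equation}\label{eq:model}
\Y=\X+\Z,\qquad \X\in\M,
\end{equation}
with known $r_1,\dots,r_{d-1}$. In the \emph{spiked tensor model} the entries $z$ of $\Z$ are independent, centered and $\sigma$-sub-Gaussian: $\E e^{tz}\le e^{\sigma^2t^2/2}$ for all $t$. Their variances may differ and are unknown. With $s_r(\cdot)$ the $r$th largest singular value, put
\[
\lambda_k=s_{r_k}([\X]_k)\ge0,\qquad D=\sum_{k=1}^d r_{k-1}p_kr_k,\qquad D_0=D-\sum_{k=1}^{d-1}r_k^2 .
\]

\citet[Corollary 4.1]{zhou} proved that their tensor-train orthogonal iteration (TTOI) has squared error at most $C_d\sigma^2D$ with high probability if
\begin{equation}\label{eq:old}
\lambda_k\ge C_{gap}\,\sigma\big(\sqrt D+\sqrt{p_{k+1}\cdots p_d}\big)\qquad\text{for all }1\le k\le d-1 .
\end{equation}
They also proved a minimax lower bound $c_d\sigma^2D$. The dependence of the constants on $d$ is left unspecified. We ask what the right replacement for \eqref{eq:old} is, what risk is attainable when it fails, and what the constants are.

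\subsection{Our Contributions}

For an interval of modes $I=[i,j]=\{i,\dots,j\}$, let $I^\circ=\{i,\dots,j-1\}$ be its inner cuts, and define
\[
N_I=r_{i-1}p_i\cdots p_jr_j,\qquad \Lambda_I=\max_{k\in I^\circ}\lambda_k\quad(\Lambda_I=0\text{ if }i=j).
\]
Our results show that the difficulty of the problem is governed by comparing $\Lambda_I$, a \emph{maximum} over cuts, with $\sigma N_I^{1/4}$.

First, we give a polynomial-time estimator, \emph{tensor-train interval descent} (TTID), whose only required inputs are $\Y$ and the ranks. Theorem \ref{thm:main} bounds its error for every $\X\in\M$ under the full noise class above. For fixed order and ranks and $p_k=p$, the minimax rate is attained as soon as
\begin{equation}\label{eq:new}
\max_{k\in I^\circ}\lambda_k\ \gtrsim\ \sigma p^{|I|/4}\qquad\text{for every interval $I$ with }|I|\ge3 .
\end{equation}
Table \ref{tab} gives an example. For Gaussian noise, Theorem \ref{thm:gauss} reaches the threshold $\sigma(N_I^{1/4}+\sqrt D)$, up to a polynomial in $d$, for arbitrary dimensions and ranks. TTID can also be started from TTOI, and then it keeps the guarantee of \citet{zhou} in all cases.

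\begin{table}[h]
\centering
\begin{tabular}{lccccccc}
\toprule
cut $k$&1&2&3&4&5&6&7\\
\midrule
condition \eqref{eq:old}&$p^{7/2}$&$p^3$&$p^{5/2}$&$p^2$&$p^{3/2}$&$p$&$p^{1/2}$\\
$p^{d/4}$ at every cut&$p^2$&$p^2$&$p^2$&$p^2$&$p^2$&$p^2$&$p^2$\\
one profile allowed by \eqref{eq:new}&0&$p$&0&$p^2$&0&$p$&0\\
\bottomrule
\end{tabular}
\caption{Required orders of $\lambda_k/\sigma$ for $d=8$ and bounded ranks.}\label{tab}
\end{table}

Second, we find the exact constant. The minimax risk is always at least $\sigma^2D_0$ (Theorem \ref{thm:lower}). If the interval condition holds and $\min_k\lambda_k\gg\sigma d^{3/2}\log(ed)\sqrt D$, the risk of TTID is at most $(1+o(1))\sigma^2D_0$ as $D\to\infty$. The order may grow.

Third, we prove that the exponents in the interval condition cannot be lowered (Theorem \ref{thm:comp}). This is unconditional for low-degree polynomial estimators. For general polynomial-time estimators it rests on the conjectured hardness of rank-one tensor PCA. For fixed order and fixed rank at least two, the upper and lower risk exponents agree for every profile of signal strengths (Corollary \ref{cor:phase}).

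\subsection{Related Literature}

The exponent $d/4$ is classical. It is the conjectured computational threshold for rank-one tensor PCA \citep{richard,hopkins}. \citet{zhangxia} established the corresponding statistical and computational limits for Tucker tensors, in terms of the smallest singular value over all modes.

In the TT format, the closest work after \citet{zhou} is \citet{cailixia}. They introduced a sequential second-moment initialization for TT completion with sample size of order $p^{d/2}$, up to logarithmic, rank and conditioning factors, and obtained nearly optimal rates under noise. Their guarantees involve $\min_k\lambda_k$, the condition number and incoherence. \citet{qinwakinzhu} and \citet{qinzhu} obtained error bounds polynomial in the order for TT sensing and regression. The latter paper has an upper bound of order $D\log d$ for constrained least squares and a lower bound of order $D$. \citet{patarusau} treat third-order trains with dependent noise, under conditions analogous to \eqref{eq:old}. We know of no earlier result that requires only one strong cut per interval, or that determines the efficient rate for general profiles.

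Under heteroskedastic noise the diagonal of a Gram matrix is biased. \citet{heteropca}, \citet{zhouchen} and \citet{agterberg} delete or impute that diagonal, which requires incoherent singular vectors. We instead estimate the bias from low-rank fits to slabs of the tensor. First-order expansions and efficiency results for Tucker tensors appear in \citet{agterberg} and \citet{maxia}.

Several of our tools are borrowed. Updates on intervals of length one and two are the steps of alternating least squares and DMRG \citep{white,holtzals}. The tangent projector formula is from \citet{lubich}, and the quadratic bound in Lemma \ref{lem:split} is the matrix estimate used by \citet{wei}. Covering arguments for tensor trains appear in \citet{rauhut} and \citet{zhou}. Splitting a Gaussian observation into independent copies is a standard device. We use the low-degree framework of \citet{kwb} and \citet{schrammwein}.

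\subsection{Organization}

Section \ref{sec:proc} describes TTID and Section \ref{sec:theory} analyzes it for deterministic noise. Section \ref{sec:spiked} gives the statistical bounds and Section \ref{sec:comp} the computational ones. Section \ref{sec:disc} lists what remains open. Proofs are in Section \ref{sec:proofs}.

\section{Procedure of Tensor-Train Interval Descent}\label{sec:proc}

\subsection{Notation and Preliminaries}

Throughout, $d\ge2$, $p_k\ge2$, and the positive integers $r_k$ are \emph{admissible}: $r_k\le r_{k-1}p_k$ and $r_{k-1}\le p_kr_k$ for all $k$. The TT-ranks of any nonzero tensor have this property. Write
\[
N=p_1\cdots p_d,\quad p=\min_kp_k,\quad \bar r=\max_kr_k,\quad \lambda_{\min}=\min_k\lambda_k,\quad H=D\log(ed).
\]
The number $r_{k-1}p_kr_k$ is at least $\max(r_{k-1},r_k)^2$ and at least $2\min(r_{k-1},r_k)^2$. Hence $(r_{k-1}^2+r_k^2)/2\le\frac34r_{k-1}p_kr_k$, and $D/4\le D_0\le D$.

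The letters $C,C_0,C_1,\dots$ denote absolute constants, which in particular do not depend on $d$. We write $\|\cdot\|$ for the spectral or Euclidean norm, $\OO_{a,r}$ for the $a\times r$ matrices with orthonormal columns, and $U_\perp$ for an orthonormal complement of $U$. Tensors are identified with vectors. Multi-indices are ordered lexicographically, so Kronecker factors follow the order of the modes. The TT-SVD algorithm maps any $\T$ into $\M$ and satisfies \citep[Corollary 2.4]{oseledets}
\begin{equation}\label{eq:ttsvd}
\fro{\T-\mathrm{TTSVD}(\T)}\le\sqrt{d-1}\,\min_{\T'\in\M}\fro{\T-\T'} .
\end{equation}

\paragraph{Frames.} A system of \emph{frames} consists of $U_0=V_d=1$ and
\[
U_k=(U_{k-1}\otimes\Id_{p_k})G_k\quad(1\le k<d),\qquad V_{k-1}=(\Id_{p_k}\otimes V_k)G_k'\quad(1<k\le d),
\]
with \emph{cores} $G_k\in\OO_{r_{k-1}p_k,r_k}$ and $G_k'\in\OO_{p_kr_k,r_{k-1}}$. They are frames \emph{of} $\T\in\M$ if, for each $k$, the span of $U_k$ contains the columns of $[\T]_k$ and the span of $V_k$ contains its rows. Such frames are obtained by sequential SVDs from the left and from the right, completing the bases when a rank is deficient. Define orthogonal projections on $\R^N$ by
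\[
\sL_k=U_kU_k^\top\otimes\Id\quad(0\le k<d),\qquad \sL_d=0,\qquad \sR_k=\Id\otimes V_kV_k^\top\quad(1\le k\le d).
\]
The $\sL_k$ decrease from $\sL_0=\Id$, the $\sR_k$ increase to $\sR_d=\Id$, and $\sL_l$ commutes with $\sR_k$ when $l\le k$.

\paragraph{Compression to an interval.} For $I=[i,j]$ let
\[
J_I=U_{i-1}\otimes\Id_{p_i\cdots p_j}\otimes V_j\in\OO_{N,N_I},\qquad P_I=J_IJ_I^\top=\sL_{i-1}\sR_j .
\]
If the frames are those of $\T$, then $P_I\T=\T$. For $i-1\le k\le j$ put $a_k=r_{i-1}p_i\cdots p_k$ and $b_k=N_I/a_k$. We regard $\W\in\R^{N_I}$ as a tensor of order $|I|$ whose unfolding $[\W]_k$ is $a_k\times b_k$. Unfoldings of $J_I^\top\X$ arise from those of $\X$ by left and right multiplication, so $\rank([J_I^\top\X]_k)\le r_k$. Conversely, $J_I\W\in\M$ if and only if $\rank([\W]_k)\le r_k$ for $k\in I^\circ$. Indeed, $J_I\W$ is fixed by $\sL_k$ for $k<i$ and by $\sR_k$ for $k\ge j$, which takes care of the other cuts.

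\paragraph{The three-way view.} Suppose $|I|\ge3$. By admissibility, $r_{i-1},r_j\le\sqrt{N_I}$. Let $m$ be the largest element of $I$ with $a_{m-1}\le\sqrt{N_I}$, and set $a=a_{m-1}$, $b=b_m$. Then
\[
N_I=ap_mb,\qquad p\le\beta_I:=\max(a,b)\le\sqrt{N_I}.
\]
We assume $a\le b$. Otherwise, everything concerning this interval is read with the order of the modes reversed around the same mode $m$.

View elements of $\R^{N_I}$ as $a\times p_m\times b$ arrays. The \emph{left rank} and \emph{right rank} of a three-way array are the ranks of its unfoldings along the first and third modes. In matrix products, such an array stands for the unfolding whose columns are indexed by the third mode. The third index is a pair in $\{1,\dots,p_{m+1}\cdots p_j\}\times\{1,\dots,r_j\}$. Fixing its first component $s$ gives a \emph{slab} $\W_s\in\R^{a\times p_m\times r_j}$. For a $b\times b$ matrix, $\bd(\cdot)$ keeps the corresponding $r_j\times r_j$ diagonal blocks and sets the rest to zero.

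\subsection{Procedure of Tensor-Train Interval Descent}

Let $f(\T)=\fro{\Y-\T}^2$. At each iteration, TTID re-estimates every interval from scratch with the outer frames held fixed, and keeps the candidate with the smallest $f$.

\medskip\noindent\textbf{Algorithm 1 (TTID).} The input is $\Y$, the ranks and, optionally, any $\Xin\in\M$.
\begin{itemize}[leftmargin=*]
\item \textbf{Part 1: Initialization.} Let $\hX^{(0)}$ be whichever of $\mathrm{TTSVD}(\Y)$ and $\Xin$ has the smaller value of $f$. Set $\delta=f(\hX^{(0)})/(d^2N)$.

\item \textbf{Part 2: Interval updates.} Compute frames of $\hX^{(t)}$. For each interval $I=[i,j]$, set $\Y'=J_I^\top\Y$ and form the candidate $\T_I=J_I\widehat\W\in\M$ as follows. If $|I|=1$, then $\widehat\W=\Y'$. If $|I|=2$, then $\widehat\W$ is the rank-$r_i$ truncated SVD of $[\Y']_i$. If $|I|\ge3$, use the three-way view:
\begin{enumerate}[label=(\roman*)]
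\item From each slab $\Y_s'$ subtract its best approximation of left rank at most $r_{m-1}$. Assemble the residuals into an array $\widehat\Z$.
\item Let $P$ project onto eigenvectors for the $r_m$ algebraically largest eigenvalues of
\[
\Gamma=\Y'^\top\Y'-\bd(\widehat\Z^\top\widehat\Z)\in\R^{b\times b}.
\]
\item Let $\W$ be the truncated SVD of $\Y'P$ to left rank at most $r_{m-1}$.
\item Let $\widehat\W$ be the TT-SVD of $\W$ with ranks $(r_k)_{k\in I^\circ}$.
\end{enumerate}

\item \textbf{Part 3: Selection.} If $f(\hX^{(t)})-\min_If(\T_I)\le\delta$, output $\hX=\hX^{(t)}$. Otherwise let $\hX^{(t+1)}$ be a minimizing candidate and return to Part 2.
\end{itemize}

\begin{rmk}[Interpretation of the interval update]
Only the diagonal blocks of the noise Gram matrix have nonzero mean. Each of them involves a single slab, and the signal in a slab has low rank. Step (i) therefore recovers these blocks accurately, whatever the variances are and even if the signal is concentrated on a few entries.
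\end{rmk}

\begin{rmk}[Computational cost]
We count real arithmetic operations and charge $O(ab\min(a,b))$ for the SVD of an $a\times b$ matrix. An iteration costs $O(d^3N^{3/2})$. Each accepted update lowers $f$ by more than $\delta$, so there are at most $d^2N$ of them on any input. The running time is thus polynomial in the input size $N$, uniformly in $d$. By Theorem \ref{thm:det}, $O(d\log N)$ iterations already give our main error bound.
\end{rmk}

\section{Theoretical Analysis}\label{sec:theory}

\subsection{Representation Lemmas for the Error Tensor}

In this subsection $\X,\T\in\M$, $\epsilon=\fro{\T-\X}$, and all projections are built from frames of $\T$. No closeness of $\T$ to $\X$ is assumed.

\begin{lemma}[Splitting along a set of cuts]\label{lem:split}
Let $0=k_0<\dots<k_q=d$ and $I_s=[k_{s-1}+1,k_s]$. The operators
\[
A_s=(\sL_{k_{s-1}}-\sL_{k_s})\sR_{k_s}\quad(1\le s\le q),\qquad B_s=(\sL_{k_{s-1}}-\sL_{k_s})(\Id-\sR_{k_s})\quad(1\le s<q)
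\]
are orthogonal projections with mutually orthogonal ranges, and they sum to $\Id$. Moreover $A_s\preceq P_{I_s}$, and $\fro{B_s(\T-\X)}\le\epsilon^2/\lambda_{k_s}$ whenever $\lambda_{k_s}>0$.
\end{lemma}

The next lemma drives the analysis. A fixed share of the error is always visible inside an interval all of whose cuts are small compared with the \emph{current} error.

\begin{lemma}[Localization of the error]\label{lem:local}
If $\epsilon>0$, some interval $I$ satisfies
\[
\Lambda_I^2<2d\epsilon^2\qquad\text{and}\qquad \fro{P_I(\T-\X)}^2\ge\epsilon^2/(2d).
\]
\end{lemma}

Let $\Pi_\T=\sum_{k=1}^d(\sL_{k-1}-\sL_k)\sR_k$. When $\T$ has TT-rank exactly $(r_k)$, this is the projection onto the tangent space of $\M$ at $\T$.

\begin{lemma}[Tangent projections]\label{lem:tangent}
The projection $\Pi_\T$ has rank $D_0$, and each $\W$ in its range satisfies $\rank([\W]_k)\le2r_k$ for all $k$. If $\lambda_{\min}>0$, then $\|\Pi_\T-\Pi_\X\|\le3d\epsilon/\lambda_{\min}$.
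\end{lemma}

\subsection{Deterministic Upper Bounds for Estimation Error of TTID}

Let $\Omega$ and $\omega_I$ be positive numbers with the following properties. In (N2) and (N3), $\Z'=J_I^\top\Z$, and the bound is required for every $I$ with $|I|\ge3$ and every system of frames.
\begin{enumerate}[label=(N\arabic*)]
\item $|\ip{\Z}{\T}|\le\Omega\fro{\T}$ whenever $\rank([\T]_k)\le4r_k$ for all $k$.
\item $|\ip{\Z'}{\cE}|\le\omega_I\fro{\cE}$ whenever $\cE$ has left rank at most $2r_{m-1}$ and right rank at most $\bar r$.
\item $\|\Z'^\top\Z'-\bd(\Z'^\top\Z')\|\le\omega_I^2$.
\end{enumerate}
Set $e_I=2\Omega$ if $|I|\le2$, and $e_I=\max\{2\Omega,\,10\sqrt{dr_m}\,\omega_I\}$ if $|I|\ge3$.

\begin{prop}[Accuracy of an interval update]\label{prop:block}
Under \eqref{eq:model} and (N1)--(N3), for any frames and any interval $I$, the candidate of Part 2 satisfies $\fro{\T_I-P_I\X}\le e_I$.
\end{prop}

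Long intervals have large $e_I$. The following theorem shows that an interval does not affect the final error if just one of its cuts is strong.

\begin{thm}[Estimation error]\label{thm:det}
Assume \eqref{eq:model} and (N1)--(N3), and let $e_*=\max\{e_I:\Lambda_I<8de_I\}$. Then
\[
\fro{\hX-\X}\le\sqrt{32d}\;e_* .
\]
Every iterate with $t\ge16d\log(dN)$ is within $\sqrt{32d}\,e_*+2\Omega$ of $\X$. If $\Xin$ is supplied, then also $\fro{\hX-\X}\le\fro{\Xin-\X}+2\Omega$.
\end{thm}

\begin{thm}[First-order expansion]\label{thm:exp}
Assume \eqref{eq:model}, (N1) and $\lambda_{\min}>0$, and let $\epsilon=\fro{\hX-\X}$. Then
\[
\fro{\hX-\X-\Pi_\X\Z}\le\frac{\fro{\Z}}{\sqrt N}+\frac{3d\,\Omega\epsilon+\sqrt d\,\epsilon^2}{\lambda_{\min}} .
\]
\end{thm}

\section{TTID for the Tensor-Train Spiked Tensor Model}\label{sec:spiked}

For $|I|\ge3$ define
\[
\Psi_I=\bar r\Big\{\big(\bar r^2+H/\beta_I\big)^{1/2}\sqrt{N_I}+H\Big\}.
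\]
If all $p_k$ equal $p$, then $\beta_I\ge p$ and $H\le dp\bar r^2\log(ed)$ give
\begin{equation}\label{eq:psi}
\Psi_I\le Cd\log(ed)\,\bar r^3p^{|I|/2}.
\end{equation}

\begin{thm}[Probabilistic bound for the noise]\label{thm:noise}
In the spiked tensor model, with probability at least $1-e^{-4H}$, conditions (N1)--(N3) hold with $\Omega^2=C_1\sigma^2H$ and $\omega_I^2=C_1\sigma^2\Psi_I/r_m$.
\end{thm}

Let $C_0=6400C_1$. Call an interval \emph{weak} if $|I|\ge3$ and $\Lambda_I^2<C_0d^3\sigma^2\Psi_I$. A maximum over the empty set is zero. The next theorem is our main result.

\begin{thm}[Upper bound for estimation error]\label{thm:main}
Consider the spiked tensor model with any $\X\in\M$.
\begin{enumerate}[label=(\alph*)]
\item With probability at least $1-e^{-4H}$, and also in expectation,
\[
\fro{\hX-\X}^2\le C\sigma^2\Big(dH+d^2\max_{I\text{ weak}}\Psi_I\Big).
\]
\item If no interval is weak and $\lambda_{\min}>0$, then
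\[
\big(\E\fro{\hX-\X}^2\big)^{1/2}\le\sigma\sqrt{D_0}+C\sigma+\frac{Cd^{3/2}\sigma^2H}{\lambda_{\min}} .
\]
In particular, the risk is at most $(1+o(1))\sigma^2D_0$ along any sequence of such problems with $D\to\infty$ and $\lambda_{\min}/\{\sigma d^{3/2}\log(ed)\sqrt D\}\to\infty$.
\item With probability at least $1-e^{-4H}$, for any $\Xin\in\M$, possibly depending on $\Y$,
\[
\fro{\hX-\X}\le\fro{\Xin-\X}+C\sigma\sqrt H .
\]
\end{enumerate}
\end{thm}

\begin{rmk}[Comparison with TTOI]
For fixed $d$ and $\bar r$ and equal dimensions, \eqref{eq:psi} shows that \eqref{eq:new}, with a large enough constant, rules out weak intervals. Condition \eqref{eq:old} gives $\Lambda_I\gtrsim\sigma p^{(|I|-1)/2}$, which exceeds the requirement \eqref{eq:new} by a factor $p^{(|I|-2)/4}$. For general dimensions and ranks, take $\Xin$ to be the output of TTOI. By part (c), the same estimator then also has squared error $O_d(\sigma^2D)$ with high probability under \eqref{eq:old}.
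\end{rmk}

The ratio $\Psi_I/\sqrt{N_I}$ grows with the ranks and with the imbalance of the dimensions. For i.i.d.\ $N(0,\sigma^2)$ noise with known $\sigma$, a suitable choice of $\Xin$ removes this loss.

Let $\nu^2=(2d-1)\sigma^2$. Draw $2d-1$ tensors $\cG_s$ with i.i.d.\ $N(0,\nu^2)$ entries and let $\bar\cG$ be their average. A covariance calculation shows that the \emph{copies} $\Y+\cG_s-\bar\cG$ are independent, each equal to $\X$ plus i.i.d.\ $N(0,\nu^2)$ noise.

\medskip\noindent\textbf{Algorithm 2 (Recursive splitting).} The routine $\mathrm{Split}(I,U,V)$ takes $I=[i,j]$, $U\in\OO_{p_1\cdots p_{i-1},r_{i-1}}$ and $V\in\OO_{p_{j+1}\cdots p_d,r_j}$.
\begin{enumerate}
\item Apply $(U\otimes\Id\otimes V)^\top$ to an unused copy to obtain $\Y'$. If $|I|=1$, return $\Y'$.
\item Choose $k\in I^\circ$ maximizing $s_{r_k}([\Y']_k)^2-\nu^2\max(a_k,b_k)$. Suppose $a_k\le b_k$; otherwise exchange left and right in the next two steps.
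\item Let $F$ hold the leading $r_k$ left singular vectors of $[\Y']_k$. Compute
\[
W_1=\mathrm{Split}\big([k+1,j],(U\otimes\Id)F,V\big)\in\R^{r_k\times b_k}.
\]
\item Choose $F'\in\OO_{b_k,r_k}$ whose span contains the rows of $W_1$. Compute
\[
W_2=\mathrm{Split}\big([i,k],U,(\Id\otimes V)F'\big)\in\R^{a_k\times r_k},
\]
and return the tensor whose $k$th unfolding is $W_2F'^\top$.
\end{enumerate}

\begin{thm}[Gaussian noise, arbitrary dimensions and ranks]\label{thm:gauss}
Let the noise be i.i.d.\ $N(0,\sigma^2)$ and run TTID with $\Xin=\mathrm{TTSVD}(\mathrm{Split}([1,d],1,1))$. There is an absolute constant $C_2$ such that, if
\begin{equation}\label{eq:gauss}
\Lambda_I^2\ge C_2d^2\log(ed)\,\sigma^2\big(\sqrt{N_I}+D\big)\qquad\text{for all $I$ with }|I|\ge2,
\end{equation}
then with probability at least $1-2e^{-p}$,
\[
\fro{\hX-\X}^2\le Cd\sigma^2H,\qquad \fro{\hX-\X-\Pi_\X\Z}\le\frac{\fro{\Z}}{\sqrt N}+\frac{Cd^{3/2}\sigma^2H}{\lambda_{\min}} .
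\]
\end{thm}

Here $\fro{\Pi_\X\Z}^2/\sigma^2$ has the $\chi^2$ distribution with $D_0$ degrees of freedom. Note that
\[
2\sqrt{N_I}\le r_{i-1}p_i+p_{i+1}\cdots p_jr_j\le D+p_{i+1}\cdots p_d .
\]
So, for all dimensions and ranks, \eqref{eq:old} implies \eqref{eq:gauss} once $C_{gap}$ is large enough in terms of $d$.

We now show that the constant in Theorem \ref{thm:main}(b) is exact. For $\ell\in[0,\infty)^{d-1}$ let
\[
\cF(\ell)=\{\X\in\M:\ s_{r_k}([\X]_k)\ge\ell_k\text{ for all }k\}.
\]

\begin{thm}[Lower bound]\label{thm:lower}
For i.i.d.\ $N(0,\sigma^2)$ noise, all admissible ranks and every $\ell$,
\[
\inf_{\widetilde\X}\sup_{\X\in\cF(\ell)}\E\fro{\widetilde\X-\X}^2\ge\sigma^2D_0 .
\]
\end{thm}

\section{Computational Limits}\label{sec:comp}

In this section the noise is i.i.d.\ $N(0,\sigma^2)$. Part (b) of the theorem below uses the following form of the tensor PCA conjecture, for asymmetric spikes and possibly unequal dimensions. See \citet{richard}, \citet{hopkins} and \citet{kwb} for the conjectured threshold and the evidence for it. Part (a) uses no conjecture.

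\begin{conj}\label{conj}
Fix $n\ge3$ and $\eta>0$. Let $\min_lq_l\to\infty$, with $Q=q_1\cdots q_n$ bounded by a fixed power of $\min_lq_l$, and let $0\le\theta\le Q^{1/4-\eta}$. Let $\cG\in\R^{q_1\times\cdots\times q_n}$ be standard Gaussian and let $u_1,\dots,u_n$ be independent uniform unit vectors. For any randomized polynomial-time test between $\cG$ and $\theta u_1\otimes\cdots\otimes u_n+\cG$, the sum of the two error probabilities has limit inferior at least $1/2$.
\end{conj}

\begin{thm}[The cost of one interval without a strong cut]\label{thm:comp}
Suppose $\bar r\le p/2$. Let $I$ be an interval with $n=|I|\ge3$ and $r_k\ge2$ for $k\in I^\circ$. The values $\ell_k$ for $k\notin I^\circ$ are arbitrary.
\begin{enumerate}[label=(\alph*)]
\item Let $K\ge1$ be an integer and $\tau^2=\sqrt{N_I}/\{200(2K)^{1+n/2}\}$. Suppose $\ell_k\le\sigma\tau$ for $k\in I^\circ$. There is a prior on a compact subset of $\cF(\ell)$ under which every estimator whose entries are polynomials in $\Y$ of degree at most $K$ has Bayes risk at least $\sigma^2(\tau^2-1)$.
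\item Fix $d$, $I$ and $\eta\in(0,1/4)$, and let $p\to\infty$ with $N\le p^{O(1)}$. Suppose $\ell_k\le\sigma N_I^{1/4-\eta}$ for $k\in I^\circ$. Under Conjecture \ref{conj}, every randomized polynomial-time estimator satisfies, for all large $p$,
\[
\sup_{\X\in\cF(\ell)}\E\fro{\widetilde\X-\X}^2\ge\tfrac1{16}\sigma^2N_I^{1/2-2\eta}.
\]
\end{enumerate}
\end{thm}

In this setting, the exponent of $N_I$ in \eqref{eq:gauss} is therefore optimal whenever $\sqrt{N_I}$ dominates $D$ polynomially, including for growing ranks. For fixed ranks we obtain the whole phase diagram.

\begin{cor}[Efficient rate for every profile]\label{cor:phase}
Fix $d\ge3$, $r\ge2$ and $\alpha\in[-\infty,\infty)^{d-1}$. Let $p_k=p\to\infty$, $r_1=\dots=r_{d-1}=r$ and $\ell_k=A\sigma p^{\alpha_k}$, where $A=A(d,r)$ is a large constant. Let $n_*$ be the largest $n\in\{3,\dots,d\}$ such that some $n-1$ consecutive entries of $\alpha$ are all smaller than $n/4$, and let $n_*=2$ if there is none. Then TTID satisfies
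\[
\sup_{\X\in\cF(\ell)}\E\fro{\hX-\X}^2=O_{d,r}\big(\sigma^2p^{n_*/2}\big).
\]
If $n_*=2$, no estimator has a better rate. If $n_*\ge3$, the exponent $n_*/2$ cannot be lowered by polynomials of degree $p^{o(1)}$, in the sense of Theorem \ref{thm:comp}(a). Under Conjecture \ref{conj}, it cannot be lowered by any polynomial-time estimator.
\end{cor}

\section{Discussions}\label{sec:disc}

A strong cut divides a tensor train into two shorter trains, each with a much lower computational threshold. This is why one strong cut per interval suffices. TTID does not have to locate these cuts, because Lemma \ref{lem:local} supplies a useful interval at every level of error.

Some questions remain. We have not optimized the powers of $d$ in the signal conditions or in Theorem \ref{thm:main}(a). For non-Gaussian noise, our thresholds are sharp for bounded ranks and comparable dimensions, and we do not know whether \eqref{eq:gauss} suffices in general. When weak intervals are present, the upper and lower bounds also differ by powers of the rank. Finally, our results are theoretical and concern independent noise. We have not treated the Markov chain application of \citet{zhou}, although Section \ref{sec:theory} applies to any noise satisfying (N1)--(N3).

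\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Lemmas \ref{lem:split}--\ref{lem:tangent}}

\begin{proof}[Proof of Lemma \ref{lem:split}]
The differences $\sL_{k_{s-1}}-\sL_{k_s}$ are projections with orthogonal ranges, and they sum to $\sL_0-\sL_d=\Id$. The $s$th difference commutes with $\sR_{k_s}$, so it splits into the projections $A_s$ and $B_s$. For $s=q$ the second piece vanishes. Also $A_s\preceq\sL_{k_{s-1}}\sR_{k_s}=P_{I_s}$.

Let $k=k_s$, $M=[\X]_k$ and $\Delta=[\T-\X]_k$. We have $B_s\preceq(\Id-\sL_k)(\Id-\sR_k)$, so $\fro{B_s(\T-\X)}\le\fro{U_{k\perp}^\top\Delta V_{k\perp}}$. Since the frames are those of $\T$, we have $U_{k\perp}^\top M=-U_{k\perp}^\top\Delta$ and $MV_{k\perp}=-\Delta V_{k\perp}$. With $M^+$ the pseudoinverse,
\[
U_{k\perp}^\top\Delta V_{k\perp}=-U_{k\perp}^\top MM^+MV_{k\perp}=-U_{k\perp}^\top\Delta M^+\Delta V_{k\perp}.
\]
The bound follows from $\|M^+\|=1/\lambda_k$.
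\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Apply Lemma \ref{lem:split} with $k_1,\dots,k_{q-1}$ the cuts at which $\lambda_k^2\ge2d\epsilon^2$; there may be none. Every $I_s$ then has $\Lambda_{I_s}^2<2d\epsilon^2$, and
\[
\epsilon^2\le\sum_{s=1}^q\fro{P_{I_s}(\T-\X)}^2+(q-1)\frac{\epsilon^4}{2d\epsilon^2}.
\]
Since $q\le d$, the last term is at most $\epsilon^2/2$, and some summand is at least $\epsilon^2/(2d)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tangent}]
Use Lemma \ref{lem:split} with all cuts, so that $\Pi_\T=\sum_lA_l$. The rank of $A_l$ is $(r_{l-1}p_l-r_l)r_l$ for $l<d$ and $r_{d-1}p_d$ for $l=d$. These add up to $D_0$. For a fixed cut $k$, we have $A_l\preceq\sR_k$ if $l\le k$ and $A_l\preceq\sL_k$ if $l>k$. Hence $[\W]_k$ is a sum of two matrices of rank at most $r_k$.

Let $U_k^*$ be the left frame of $\X$, which spans the column space of $[\X]_k$. Since $U_k$ and $U_k^*$ have the same rank,
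\[
\|U_kU_k^\top-U_k^*U_k^{*\top}\|=\|U_{k\perp}^\top U_k^*\|\le\|U_{k\perp}^\top[\X]_k\|/\lambda_k\le\epsilon/\lambda_{\min}.
\]
The same holds for right frames. Each of the $d$ summands of $\Pi_\T$ therefore differs from its counterpart in $\Pi_\X$ by at most $3\epsilon/\lambda_{\min}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:block}}

We repeatedly use the basic inequality
\begin{equation}\label{eq:basic}
\fro{A+B-\widehat A}\le\fro{B}\quad\Longrightarrow\quad\fro{\widehat A-A}^2\le2\ip{B}{\widehat A-A}.
\end{equation}
Write $\X'=J_I^\top\X$ and $\Z'=J_I^\top\Z$. If $|I|\le2$, then $\widehat\W$ is at least as close to $\Y'$ as $\X'$ is. So $\fro{\T_I-P_I\X}^2\le2\ip{\Z}{\T_I-P_I\X}$. Both $\T_I$ and $P_I\X$ lie in $\M$, and (N1) gives the bound $2\Omega$.

Now let $|I|\ge3$ and $\omega=\omega_I$. The array $\X'$ has left rank at most $r_{m-1}$ and right rank at most $r_m$.

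\emph{Step (i).} Write $\widehat\Z_s=\Z_s'-\cE_s$, where $\cE_s$ is the fitted slab minus $\X_s'$. Padded with zeros, $\cE_s$ has left rank at most $2r_{m-1}$ and right rank at most $r_j$. By \eqref{eq:basic} and (N2), $\fro{\cE_s}\le2\omega$. For a unit vector $y\in\R^{r_j}$, (N2) also applies to $\cE_syy^\top$, so
\[
\big|\|\Z_s'y\|^2-\|\widehat\Z_sy\|^2\big|\le2|\ip{\Z_s'}{\cE_syy^\top}|+\|\cE_sy\|^2\le8\omega^2 .
\]
Thus $\|\bd(\Z'^\top\Z'-\widehat\Z^\top\widehat\Z)\|\le8\omega^2$. Together with (N3),
\[
\|\Z'^\top\Z'-\bd(\widehat\Z^\top\widehat\Z)\|\le9\omega^2 .
\]

\emph{Step (ii).} For a unit vector $w\in\R^b$, the array $\X'ww^\top$ has left rank at most $r_{m-1}$ and right rank at most one. By (N2),
\[
2|\ip{\X'w}{\Z'w}|\le2\omega\|\X'w\|\le\tfrac12\|\X'w\|^2+2\omega^2 .
\]
Expanding $\Gamma$ gives $\big|w^\top\Gamma w-\|\X'w\|^2\big|\le\frac12\|\X'w\|^2+11\omega^2$. By Lemma \ref{lem:eig}, $\|\X'(\Id-P)\|^2\le44\omega^2$. This matrix has rank at most $r_m$, so $\fro{\X'(\Id-P)}^2\le44r_m\omega^2$.

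\emph{Step (iii).} The truncated SVD applies a projection to the first mode of $\Y'P$. Hence $\cE=\W-\X'P$ satisfies $\cE=\cE P$, and it has left rank at most $2r_{m-1}$ and right rank at most $r_m$. By \eqref{eq:basic}, $\fro{\cE}^2\le2\ip{\Z'P}{\cE}=2\ip{\Z'}{\cE}$, so $\fro{\cE}\le2\omega$. Therefore
\[
\fro{\W-\X'}^2=\fro{\cE}^2+\fro{\X'(\Id-P)}^2\le48r_m\omega^2 .
\]

\emph{Step (iv).} By \eqref{eq:ttsvd} for tensors of order $|I|\le d$,
\[
\fro{\widehat\W-\X'}^2\le(1+\sqrt{d-1})^2\fro{\W-\X'}^2\le96dr_m\omega^2\le e_I^2 .
\]
Since $J_I$ is an isometry, the proposition follows.\qed

\subsection{Proof of Theorem \ref{thm:det}}

Applying (N1) to coordinate tensors gives $\fro{\Z}^2\le N\Omega^2$. By \eqref{eq:ttsvd},
\begin{equation}\label{eq:delta}
f(\hX^{(0)})\le(d-1)\fro{\Z}^2,\qquad d\delta\le\fro{\Z}^2/N\le\Omega^2 .
\end{equation}
For $\T\in\M$ with $\epsilon=\fro{\T-\X}$, define
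\[
g(\T)=f(\T)-\fro{\Z}^2+\Omega^2=\epsilon^2-2\ip{\Z}{\T-\X}+\Omega^2 .
\]
By (N1), $(\epsilon-\Omega)^2\le g(\T)\le(\epsilon+\Omega)^2$. Consequently, for $\T,\T'\in\M$,
\begin{equation}\label{eq:mono}
f(\T')\le f(\T)\quad\Longrightarrow\quad\fro{\T'-\X}\le\fro{\T-\X}+2\Omega .
\end{equation}
This proves the claim about $\Xin$.

Singletons have $\Lambda_I=0$, so $e_*$ is well defined and $e_*\ge2\Omega$. Suppose an iterate $\T$ has $\epsilon^2>32de_*^2$. Take $I$ from Lemma \ref{lem:local} and put $v=\fro{P_I(\T-\X)}$. We claim that
\[
16e_I^2\le\epsilon^2/(2d)\le v^2 .
\]
If $\Lambda_I<8de_I$, the first inequality follows from $e_I\le e_*$. Otherwise it follows from $64d^2e_I^2\le\Lambda_I^2<2d\epsilon^2$.

Both $\T$ and $\T_I$ lie in $\M$ and in the range of $P_I$. By Proposition \ref{prop:block}, (N1) and $2\Omega\le e_I\le v/4$,
\begin{align*}
f(\T)-f(\T_I)&=v^2-\fro{\T_I-P_I\X}^2+2\ip{\Z}{\T_I-\T}\\
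&\ge v^2-e_I^2-2\Omega(v+e_I)\ \ge\ (v+e_I)(v-2e_I)\ \ge\ \frac{v^2}2\ \ge\ \frac{\epsilon^2}{4d}.
\end{align*}
This exceeds $8e_*^2>\delta$, so the algorithm does not stop at $\T$. The bound on $\hX$ follows.

At such an iterate, $\Omega^2<g(\T)\le4\epsilon^2$, so the update multiplies $g$ by at most $1-1/(16d)$. Also $g(\hX^{(0)})\le dN\Omega^2$ by \eqref{eq:delta}. If iterates $0,\dots,t$ all have squared error above $32de_*^2$, then $1<dNe^{-t/(16d)}$, that is, $t<16d\log(dN)$. For any larger $t$, some iterate up to time $t$ is within $\sqrt{32d}\,e_*$ of $\X$, and \eqref{eq:mono} finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:exp}}

Use the frames of $\hX$ from the last iteration and write $\widehat\Pi=\Pi_{\hX}$. The candidate for $I=\{k\}$ is $P_{\{k\}}\Y$. By Pythagoras and the stopping rule,
\[
\fro{P_{\{k\}}(\Y-\hX)}^2=f(\hX)-f(P_{\{k\}}\Y)\le\delta .
\]
Lemma \ref{lem:split} with all cuts, together with \eqref{eq:delta}, gives
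\[
\fro{\widehat\Pi(\Y-\hX)}^2\le d\delta\le\fro{\Z}^2/N,\qquad\fro{(\Id-\widehat\Pi)(\hX-\X)}\le\sqrt d\,\epsilon^2/\lambda_{\min}.
\]
By Lemma \ref{lem:tangent}, for every unit tensor $\W$, the tensor $(\widehat\Pi-\Pi_\X)\W$ has unfolding ranks at most $4r_k$ and norm at most $3d\epsilon/\lambda_{\min}$. So (N1) gives $\fro{(\widehat\Pi-\Pi_\X)\Z}\le3d\Omega\epsilon/\lambda_{\min}$. Insert the three bounds into the identity
\[
\hX-\X-\Pi_\X\Z=(\widehat\Pi-\Pi_\X)\Z-\widehat\Pi(\Y-\hX)+(\Id-\widehat\Pi)(\hX-\X).
\]
This proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:noise}}

We use two tail bounds. Each fails with probability at most $2e^{-t}$. For a fixed $\T$ with $\fro{\T}\le1$,
\begin{equation}\label{eq:hoeff}
|\ip{\Z}{\T}|\le\sigma\sqrt{2t}.
\end{equation}
For a fixed $N\times N$ matrix $A$ with zero diagonal, the Hanson--Wright inequality \citep{rudelson} gives
\begin{equation}\label{eq:hw}
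|\ip{\Z}{A\Z}|\le C\sigma^2\big(\fro{A}\sqrt t+\|A\|t\big).
\end{equation}

In each case below we bound a multilinear form in at most $2d$ cores, of total dimension at most $16D$, and at most three further arguments, of total dimension $n'$. Cores range over unit balls of the spectral norm, so the frames they generate are contractions. We apply Lemma \ref{lem:net} with radius $1/(8d)$ for the cores and $1/12$ for the other arguments. The product net has logarithmic size at most $C(H+n')$. Taking $t=C(H+n')$ with a larger constant, the relevant tail bound holds on the whole net except with probability $e^{-10H}$. There are at most $2d^2\le e^{6H}$ forms, so the total failure probability is at most $e^{-4H}$.

\emph{Condition (N1).} A unit tensor with unfolding ranks at most $4r_k$ has a left-orthogonal TT representation. After padding with zeros, its $d$ cores have inner dimensions $4r_k$ and spectral norm at most one; the last core is a column vector. Any such cores generate a tensor of norm at most one, and $\ip{\Z}{\T}$ is multilinear in them. Now \eqref{eq:hoeff} with $n'=0$ gives $\Omega^2=C\sigma^2H$.

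\emph{Condition (N2).} A unit array $\cE$ as in (N2) equals $(F_1\otimes\Id_{p_m}\otimes F_3)c$ for contractions $F_1\in\R^{a\times2r_{m-1}}$, $F_3\in\R^{b\times\bar r}$ and a unit vector $c$. The quantity $\ip{\Z}{J_I(F_1\otimes\Id\otimes F_3)c}$ is multilinear in $F_1,F_3,c$ and the cores of $U_{i-1}$ and $V_j$. Here $n'\le3\bar r\sqrt{N_I}+2\bar rr_{m-1}p_m$. By \eqref{eq:hoeff}, the squared supremum is at most $C\sigma^2(H+n')$. Finally,
\[
r_m(H+n')\le\bar rH+3\bar r^2\sqrt{N_I}+2\bar rD\le3\Psi_I .
\]

\emph{Condition (N3).} Split the columns of $[\Z]_m$ into blocks $Z_s$ according to the index $s$ of modes $m+1,\dots,j$. (For $m=d$, $[\Z]_m$ is a single column.) Let $L=U_{i-1}\otimes\Id_{p_i\cdots p_m}$, which has $ap_m$ columns. Then $\Z_s'=L^\top Z_sV_j$. Let $\widetilde L,\widetilde V_j$ come from a second set of cores, and let $w=(w_s)$ and $\widetilde w=(\widetilde w_s)$ lie in the unit ball of $\R^b$. The norm in (N3) is at most the supremum of the multilinear form
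\[
\sum_{s\ne s'}\ip{L^\top Z_sV_jw_s}{\widetilde L^\top Z_{s'}\widetilde V_j\widetilde w_{s'}}=\ip{\Z}{(L\widetilde L^\top\otimes B)\Z},
\]
where $B$ has blocks $B_{ss'}=V_jw_s(\widetilde V_j\widetilde w_{s'})^\top$ for $s\ne s'$ and $B_{ss}=0$. We have $\|B\|\le\fro{B}\le1$. So $L\widetilde L^\top\otimes B$ has zero diagonal, spectral norm at most one, and Frobenius norm at most $\sqrt{ap_m}$. By \eqref{eq:hw} with $n'=2b$, and since $b=\beta_I\le\sqrt{N_I}$, the supremum is at most
\[
C\sigma^2\big\{\sqrt{ap_m(b+H)}+b+H\big\}\le C\sigma^2\big\{\sqrt{N_I(1+H/\beta_I)}+H\big\}\le C\sigma^2\Psi_I/r_m .
\]
Taking $C_1$ large enough completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $\mathcal A$ be the event in Theorem \ref{thm:noise}. Since $\Psi_I\ge H$, we have $e_I^2=100C_1d\sigma^2\Psi_I$ for $|I|\ge3$. For these intervals, $\Lambda_I<8de_I$ means precisely that $I$ is weak. Theorem \ref{thm:det} now gives (a) and (c) on $\mathcal A$.

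For every outcome, \eqref{eq:ttsvd} gives $\fro{\hX-\X}\le f(\hX)^{1/2}+\fro{\Z}\le\sqrt{2d}\,\fro{\Z}$. Also $\E\fro{\Z}^4\le CN^2\sigma^4$ and $dN\le e^D$. By Cauchy--Schwarz,
\begin{equation}\label{eq:bad}
\E\big[\fro{\hX-\X}^2\mathbf 1_{\mathcal A^c}\big]\le CdN\sigma^2e^{-2H}\le C\sigma^2 .
\end{equation}
This proves (a) in expectation.

If no interval is weak, then $\fro{\hX-\X}^2\le Cd\sigma^2H$ on $\mathcal A$. On that event, Theorem \ref{thm:exp} yields
\[
\fro{\hX-\X}\le\fro{\Pi_\X\Z}+\fro{\Z}/\sqrt N+Cd^{3/2}\sigma^2H/\lambda_{\min}.
\]
The entries of $\Z$ are independent with variances at most $\sigma^2$. Hence $\E\fro{\Pi_\X\Z}^2\le\sigma^2D_0$ and $\E\fro{\Z}^2\le\sigma^2N$. Minkowski's inequality and \eqref{eq:bad} give the bound in (b). Its asymptotic form uses $D_0\ge D/4$.\qed

\subsection{Proof of Theorem \ref{thm:gauss}}

\emph{A good event.} The recursion makes exactly $2d-1$ calls. The arguments of a call depend only on copies used earlier. Conditionally on those copies, $\Y'=\X'+\Z'$, where $\X'=(U\otimes\Id\otimes V)^\top\X$ is fixed and $\Z'$ has i.i.d.\ $N(0,\nu^2)$ entries. We use the following standard bound \citep[Theorem 4.6.1]{vershynin}: an $a\times b$ standard Gaussian matrix $G$ satisfies
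\begin{equation}\label{eq:wishart}
\|GG^\top-b\,\Id\|\le C\big\{\sqrt{b(a+x)}+a+x\big\}
\end{equation}
with probability at least $1-2e^{-x}$. Take $x=p+\log(8d^2)\le Cp\log(ed)$.

For a call with $I=\{l\}$, \eqref{eq:wishart} with $a=1$ gives
\[
\fro{\Z'}^2\le\zeta_l:=C\nu^2\log(ed)\,r_{l-1}p_lr_l .
\]
For a longer interval, consider $k\in I^\circ$ with $a_k\le b_k$; otherwise transpose. Put $M=[\X']_k$, and note that $p\le a_k\le\sqrt{N_I}$. Apply \eqref{eq:wishart} to $[\Z']_k$, and also to its restriction to the row space of $M$, which has dimension at most $a_k$. Bounding the cross term as in Step (ii) of the proof of Proposition \ref{prop:block}, we get for all unit $w$
\begin{equation}\label{eq:sand}
\Big|w^\top\big([\Y']_k[\Y']_k^\top-\nu^2b_k\Id\big)w-\|M^\top w\|^2\Big|\le\tfrac12\|M^\top w\|^2+\gamma_I,
\end{equation}
where $\gamma_I=C\nu^2\log(ed)\sqrt{N_I}$. These bounds hold for all calls and cuts with probability at least $1-8d^2e^{-x}=1-e^{-p}$. We work on this event. Let $\zeta=\sum_{l=1}^d\zeta_l\le Cd\sigma^2H$. For $C_2$ large, \eqref{eq:gauss} implies $\Lambda_I^2\ge64d\max(\gamma_I,\zeta)$ whenever $|I|\ge2$.

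\emph{Induction.} Let $\rho=1-1/(2d)$, so that $\rho^d\ge1/2$. We prove the following by induction on $|I|$. If a call satisfies
\begin{equation}\label{eq:inv}
\mu_l:=s_{r_l}([\X']_l)^2\ge\rho^{\,d-|I|}\lambda_l^2\qquad(l\in I^\circ),
\end{equation}
then its output has rank at most $r_l$ at each $l\in I^\circ$, and its squared distance from $\X'$ is at most $\rho^{1-|I|}\sum_{l\in I}\zeta_l$. This is clear for $|I|=1$.

Let $|I|\ge2$, let $k$ be the selected cut, and assume $a_k\le b_k$ by symmetry. By \eqref{eq:sand} and Lemma \ref{lem:eig}, the selection statistic at cut $l$ lies in $[\mu_l/2-\gamma_I,\,3\mu_l/2+\gamma_I]$. Since $\max_l\mu_l\ge\Lambda_I^2/2$,
\[
\mu_k\ge\Lambda_I^2/6-4\gamma_I/3\ge\Lambda_I^2/8\ge8d\max(\gamma_I,\zeta).
\]
With $M=[\X']_k$, Lemma \ref{lem:eig} also gives $\|(\Id-FF^\top)M\|^2\le4\gamma_I\le(1-\rho)\mu_k$. Hence
\begin{equation}\label{eq:cos}
\|F^\top y\|^2\ge\rho\|y\|^2\qquad\text{for all $y$ in the column space $\mathrm{col}(M)$.}
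\end{equation}
For $l\in I^\circ$ with $l>k$, the columns of $[\X']_l$ lie in $\mathrm{col}(M)\otimes\R^{p_{k+1}\cdots p_l}$. So applying $F^\top\otimes\Id$ leaves the squared $r_l$th singular value at least $\rho\mu_l$. The first recursive call, whose signal is $F^\top M$, therefore satisfies \eqref{eq:inv}. By induction,
\[
\fro{W_1-F^\top M}^2\le\rho^{2-|I|}\sum_{l=k+1}^j\zeta_l\le2\zeta<\rho\mu_k\le s_{r_k}(F^\top M)^2 .
\]
In particular $W_1$ has rank $r_k$. Since $W_1(\Id-F'F'^\top)=0$, \eqref{eq:cos} gives
\begin{equation}\label{eq:rows}
\fro{M(\Id-F'F'^\top)}^2\le\rho^{-1}\fro{W_1-F^\top M}^2\le\rho^{1-|I|}\sum_{l=k+1}^j\zeta_l\le2\zeta\le(1-\rho)\mu_k .
\end{equation}
Thus the analogue of \eqref{eq:cos} holds for $F'$ on the row space of $M$. The second recursive call, whose signal is $MF'$, then satisfies \eqref{eq:inv} as well. By induction and \eqref{eq:rows},
\[
\fro{W_2F'^\top-M}^2=\fro{W_2-MF'}^2+\fro{M(\Id-F'F'^\top)}^2\le\rho^{1-|I|}\sum_{l\in I}\zeta_l .
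\]
The output has rank at most $r_k$ at cut $k$. It inherits the rank bounds at cuts $l<k$ from $W_2$. It inherits those at cuts $l>k$ from $W_1$, because $F'^\top$ is a square matrix times $W_1$. This completes the induction.

\emph{Conclusion.} The initial call satisfies \eqref{eq:inv}. Its output lies in $\M$, so it equals $\Xin$, and $\fro{\Xin-\X}^2\le2\zeta\le Cd\sigma^2H$. Intersect with the event of Theorem \ref{thm:noise}, whose complement has probability at most $e^{-p}$. The last claim of Theorem \ref{thm:det} and Theorem \ref{thm:exp} give the two bounds.\qed

\subsection{Proof of Theorem \ref{thm:lower}}

For admissible ranks, the tensors of TT-rank exactly $(r_k)$ form a nonempty smooth submanifold of $\R^N$ of dimension $D_0$ \citep{holtz,uschmajew}. It is invariant under positive scaling. Near one of its points $\X_0$, write it as a graph $u\mapsto\X_0+Bu+h(u)$, where $B\in\OO_{N,D_0}$, $B^\top h=0$, and $h$ and its derivative vanish at $0$. Fix $R>0$ and define
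\[
\X_s(u)=s\X_0+Bu+s\,h(u/s),\qquad u\in[-R,R]^{D_0}.
\]
As $s\to\infty$, $\X_s(u)/s\to\X_0$ uniformly in $u$. So these tensors belong to $\cF(\ell)$ for large $s$.

Given an estimator $\widetilde\X$, let $\widetilde u=B^\top(\widetilde\X-s\X_0)$. Then $\fro{\widetilde\X-\X_s(u)}\ge\|\widetilde u-u\|$. The Fisher information for $u_l$ is $\sigma^{-2}(1+\|(\partial_lh)(u/s)\|^2)$, which tends to $\sigma^{-2}$ uniformly in $u$. Give the coordinates of $u$ independent priors with density $R^{-1}\cos^2(\pi x/(2R))$, whose information is $\pi^2/R^2$.

The van Trees inequality \citep{gill} bounds the Bayes squared error of a scalar parameter below by the reciprocal of the average Fisher information plus the prior information. Apply it to each coordinate, conditionally on the others. The minimax risk is then at least $D_0/(\sigma^{-2}+o(1)+\pi^2/R^2)$, where $o(1)$ refers to $s\to\infty$ and does not depend on the estimator. Let $s\to\infty$ and then $R\to\infty$.\qed

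\subsection{Proof of Theorem \ref{thm:comp}}

\emph{Embedding a rank-one problem.} Let $I=[i,j]$, and let $\tau>0$ satisfy $\sigma\tau\ge\ell_k$ for $k\in I^\circ$. Put $r_k'=r_k-1$ for $k\in I^\circ$ and $r_k'=r_k$ otherwise. These ranks lie between $1$ and $p$, so they are admissible. Choose $\X_0$ of TT-rank exactly $(r_k')$; Gaussian cores produce one almost surely. Scale it so that all nonzero singular values of its unfoldings exceed $\sigma\tau+\max_k\ell_k$. Using the frames of $\X_0$ with ranks $(r_k')$, define the isometry
\[
S=J_I\big(G_{i\perp}\otimes\Id_{p_{i+1}\cdots p_{j-1}}\otimes G_{j\perp}'\big):\ \R^{q_1\times\cdots\times q_n}\to\R^N .
\]
Here $q_1=r_{i-1}p_i-r_i+1$ and $q_n=p_jr_j-r_{j-1}+1$, and the other $q_l$ are $p_{i+1},\dots,p_{j-1}$. Thus $N_I/4\le Q=\prod_lq_l\le N_I$.

For unit vectors $u_l$ and $u=u_1\otimes\cdots\otimes u_n$, we claim that
\[
\X=\X_0+\sigma\tau Su\in\cF(\ell).
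\]
At a cut $k\notin I^\circ$, the rank is at most $r_k$ because $\X$ is in the range of $J_I$, and $\lambda_k\ge\ell_k$ by Weyl's inequality. For $k\in I^\circ$, note that $\sL_iSu=\sR_{j-1}Su=0$, and hence $\sL_kSu=\sR_kSu=0$. So $[Su]_k$ is a rank-one matrix of norm one whose column and row spaces are orthogonal to those of $[\X_0]_k$. It follows that $[\X]_k$ has rank $r_k$ and $\lambda_k=\sigma\tau\ge\ell_k$.

Our prior takes the $u_l$ independent and uniform on their spheres.

\emph{Part (a).} The tensor $\T=S^\top(\Y-\X_0)/\sigma$ equals $\tau u$ plus standard Gaussian noise, and $(\Id-SS^\top)\Y$ is independent of $(u,\T)$. Let $\W$ be $S^\top(\widetilde\X-\X_0)/\sigma$ averaged over this independent part. It is a polynomial in $\T$ of degree at most $K$. By Jensen's inequality, it suffices to show $\E_1\fro{\W-\tau u}^2\ge\tau^2-1$. Here $\E_1$ refers to this model, and $\E_0$ and the norms $\|\cdot\|_{L^s}$ refer to standard Gaussian $\T$.

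Let $\mathcal L_{u,t}$ be the degree-$t$ Hermite component of the likelihood ratio $\exp(\tau\ip{u}{\T}-\tau^2/2)$. Then $\E_0[\mathcal L_{u,t}\mathcal L_{u',t}]=\tau^{2t}\ip{u}{u'}^t/t!$. For an independent copy $u'$ of $u$, the moments of the uniform distribution on the sphere satisfy $0\le\E\ip{u_l}{u_l'}^t\le(t/q_l)^{t/2}$. By the choice of $\tau$,
\begin{equation}\label{eq:mom}
m_t:=\tau^{2t}\E\ip{u}{u'}^t\le\big(\tau^2t^{n/2}Q^{-1/2}\big)^t\le(200K)^{-t}\qquad(1\le t\le2K).
\end{equation}
In particular, $\mathcal L_t=\E_u\mathcal L_{u,t}$ satisfies $\|\mathcal L_t\|_{L^2}^2\le m_t$.

Gaussian hypercontractivity \citep[Chapter 5]{janson} states that $\|\phi\|_{L^s}\le(s-1)^{t/2}\|\phi\|_{L^2}$ for $s\ge2$ and polynomials $\phi$ of degree at most $t$. For $\phi$ of degree at most $K$, H\"older's inequality and \eqref{eq:mom} therefore give
\begin{align*}
|\E_1\phi^2-\E_0\phi^2|&\le\sum_{t=1}^{2K}\|\mathcal L_t\|_{L^{2K+1}}\|\phi\|_{L^{2+1/K}}^2\\
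&\le(1+1/K)^K\sum_{t=1}^{2K}(2K)^{t/2}m_t^{1/2}\,\E_0\phi^2\le\frac e9\,\E_0\phi^2 .
\end{align*}
Applied to the entries of $\W$, this shows $\E_0\fro{\W}^2\le2w^2$, where $w^2=\E_1\fro{\W}^2$. Next, by Cauchy--Schwarz and \eqref{eq:mom},
\[
\tau\E_1\ip{\W}{u}=\E_0\Big\langle\W,\ \tau\sum_{t=0}^K\E_u[u\,\mathcal L_{u,t}]\Big\rangle\le\sqrt2\,w\Big(\sum_{t=0}^K\frac{m_{t+1}}{t!}\Big)^{1/2}\le w .
\]
Hence $\E_1\fro{\W-\tau u}^2\ge w^2-2w+\tau^2\ge\tau^2-1$.

\emph{Part (b).} Take $\tau=N_I^{1/4-\eta}$, which tends to infinity. Suppose that, along a subsequence, a polynomial-time estimator has maximal risk below $\sigma^2\tau^2/16$. We construct a test between $\T=\cG$ and $\T=\sqrt2\tau u+\cG$.

Draw standard Gaussian $\cG'\in\R^Q$ and $\cG''\in\R^N$, and set $\T_\pm=(\T\pm\cG')/\sqrt2$. Given $u$, the tensors $\T_\pm$ are independent with identity covariance. Their common mean is $0$ under the null and $\tau u$ under the alternative. Run the estimator on
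\[
\Y=\X_0+\sigma S\T_++\sigma(\Id-SS^\top)\cG'',
\]
put $\W=S^\top(\widetilde\X-\X_0)/\sigma$, and reject the null if $\ip{\W}{\T_-}>\tau\fro{\W}/2$.

Under the null, $\T_-$ is independent of $\W$, so the rejection probability is at most $e^{-\tau^2/8}\to0$. Under the alternative, $\Y$ follows \eqref{eq:model} with signal $\X_0+\sigma\tau Su\in\cF(\ell)$. By Markov's inequality, $\fro{\W-\tau u}\le\tau/2$ with probability at least $3/4$. In that case $\W\ne0$ and $\ip{\W}{u}\ge\frac{\sqrt3}2\fro{\W}$, so the test rejects with conditional probability tending to one. The total error is at most $1/4+o(1)$. Since $\sqrt2\tau\le Q^{1/4-\eta/2}$ for large $p$ and $\min_lq_l\ge p/2$, this contradicts Conjecture \ref{conj}.\qed

\subsection{Proof of Corollary \ref{cor:phase}}

By \eqref{eq:psi}, for $A$ large, an interval with $\max_{k\in I^\circ}\alpha_k\ge|I|/4$ is not weak for any $\X\in\cF(\ell)$. Weak intervals thus have length at most $n_*$, and Theorem \ref{thm:main}(a) gives the upper bound. If $n_*=2$, Theorem \ref{thm:lower} gives the matching lower bound.

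If $n_*\ge3$, choose $I$ of length $n_*$ with $\max_{k\in I^\circ}\alpha_k<n_*/4$. Then $N_I\asymp p^{n_*}$. For large $p$, Theorem \ref{thm:comp}(a) applies with any $K=p^{o(1)}$ and gives the lower bound $\sigma^2p^{n_*/2-o(1)}$. Theorem \ref{thm:comp}(b) applies with every sufficiently small $\eta>0$.\qed

\subsection{Technical Lemmas}

\begin{lemma}\label{lem:eig}
Let $M$ have $b\ge r$ columns and rank at most $r$. Let $\Gamma$ be symmetric, and suppose that
\[
\big|w^\top\Gamma w-\|Mw\|^2\big|\le\tfrac12\|Mw\|^2+\gamma\qquad\text{for all unit }w\in\R^b .
\]
Then the $r$th largest eigenvalue of $\Gamma$ lies in $[\frac12s_r(M)^2-\gamma,\ \frac32s_r(M)^2+\gamma]$. If $P$ projects onto eigenvectors for the $r$ largest eigenvalues, then $\|M(\Id-P)\|^2\le4\gamma$.
\end{lemma}
\begin{proof}
The hypothesis says that $\frac12M^\top M-\gamma\Id\preceq\Gamma\preceq\frac32M^\top M+\gamma\Id$. Monotonicity of eigenvalues gives the first claim. It also shows that all eigenvalues of $\Gamma$ after the $r$th are at most $\gamma$. So a unit vector $w$ with $Pw=0$ satisfies $\frac12\|Mw\|^2-\gamma\le w^\top\Gamma w\le\gamma$.
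\end{proof}

\begin{lemma}\label{lem:net}
Let $\mathbb B_1,\dots,\mathbb B_q$ be unit balls of normed spaces of dimensions $n_1,\dots,n_q$, and let $\varepsilon_l>0$ satisfy $\sum_l\varepsilon_l\le1/2$. There is a set $\mathcal N\subset\prod_l\mathbb B_l$ with at most $\prod_l(1+2/\varepsilon_l)^{n_l}$ elements such that every multilinear form $\Phi$ satisfies
\[
\sup_{\prod_l\mathbb B_l}|\Phi|\le2\max_{\mathcal N}|\Phi| .
\]
\end{lemma}
\begin{proof}
Take the product of $\varepsilon_l$-nets given by the usual volume argument. Replacing the arguments by nearby net points, one at a time, changes $\Phi$ by at most $\sum_l\varepsilon_l\sup|\Phi|\le\frac12\sup|\Phi|$.
\end{proof}

\end{document}
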